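# High-momentum tail of the Tonks-Girardeau gas: exact range of validity and bounds independent of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-momentum tail of the ground state of $N$ impenetrable bosons in any confining potential bounded below, singular potentials included. We prove that $k^4n(k)$ tends to Tan's contact if and only if the potential is locally a Rajchman measure and has no sharp wall. We compute the correction in all other cases, with a remainder bound that is uniform in $N$ and in the potential. In the basis of natural orbitals the inverse fourth power law has no exceptions. The occupation numbers obey $\lambda_j\le(31N/j)^4$ for every potential, every $N$ and every $j$, and $j^4\lambda_j$ converges to an explicit limit.

## I. Introduction

The ground state $\psi$ of impenetrable bosons on a line is the absolute value of the ground state of free fermions [1]. This gives the density at once, but not the one-body density matrix
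$$\gamma(x,y)=N\int\psi(x,X)\,\psi(y,X)\,dX,\qquad X=(x_2,\dots,x_N).$$
We study two sets of occupation numbers derived from it. The first is the momentum distribution $n(k)=\iint e^{ik(x-y)}\gamma(x,y)\,dx\,dy$. The second is the sequence $\lambda_1\ge\lambda_2\ge\cdots$ of eigenvalues of $\gamma$, which are the occupations of the natural orbitals.

The $k^{-4}$ tail goes back to Lenard's work on the uniform gas [2]. It was obtained for the harmonic trap in [3] and for finite repulsion in [4], and it was traced to the cusp of $\psi$ at a collision. Moreno [5] derived the power $k^{-4}$ for a general trap from a short-distance expansion of $\gamma$, using smoothness of the potential. The coefficient is now known as Tan's contact [6,7]. Later work showed that the tail need not be given by the contact. The walls of a box add a constant and an oscillating term [8], and atom losses also break the relation [9]. These results do not say exactly which potentials obey the law. The general derivations also work at fixed $N$ and give no bound on where the tail sets in.

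Less is known about $\lambda_j$. Rigol and Muramatsu found numerically that $\lambda_j\propto j^{-4}$ for dilute lattice gases in different traps [10]. Cusps are known to produce power laws [11], and a $j^{-8/3}$ law has been proved for Coulomb systems in three dimensions [12].

Here we give an exact formula for the tail with a uniform remainder bound (Theorem 1) and a necessary and sufficient condition for Tan's law (Theorem 2). We then prove the $j^{-4}$ law in the continuum, together with a non-asymptotic bound in which the potential does not appear (Theorem 3). That bound comes from the geometry of the curve traced by the occupied orbitals. Supporting proofs are collected in Section IV.

## II. Short distance correlations

We set $\hbar=2m=1$ and take $N\ge2$. The particles move in an open interval $\Omega$, and each finite end of $\Omega$ is a hard wall. The potential $V$ is any nonnegative measure on $\Omega$ that is finite on compact subsets. A function $V(x)$ stands for the measure $V(x)dx$. The one-body Hamiltonian is defined by the form $\int|f'|^2dx+\int|f|^2dV$ with Dirichlet conditions.

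We call $V$ *confining* if this Hamiltonian has at least $N$ eigenvalues below its essential spectrum. After adding a constant, this covers every locally integrable potential that is bounded below and tends to $+\infty$ at infinity. It also covers boxes and traps with delta barriers. A wall at $x_0$ is *sharp* if $|x-x_0|$ is $V$-integrable near $x_0$. Thus the walls of a flat box are sharp, and an inverse-square wall is not.

Let $\phi_1,\dots,\phi_N$ be the lowest real orthonormal eigenfunctions, extended by zero to $\mathbb R$, with energies $E_i$. Put
$$\phi=(\phi_1,\dots,\phi_N),\quad E=\operatorname{diag}(E_i),\quad k_F=\sqrt{E_N},\quad r=|\phi|.$$
The density is $\rho=r^2$.

**Lemma 1.**

(i) With a suitable choice of signs, $\det[\phi_i(t_j)]_{i,j\le m}>0$ for all $m\le N$ and all $t_1<\dots<t_m$ in $\Omega$.

(ii) The function $\phi$ is integrable, and $\phi''$ is a finite vector measure on $\mathbb R$. It equals $\phi V-E\phi\,dx$ in $\Omega$, and it has an atom at a wall exactly when the wall is sharp.

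(iii) In units where $k_F=1$, let $g(x)=e^{-|x|}$ and $s=g*r$. Then
$$r\le1,\qquad r\le2s,\qquad|\phi'|\le4,\qquad g*|\phi''|\le3s.$$

For $\xi_1,\dots,\xi_m\in\mathbb R^N$, define a function of $Z\in\mathbb R^{N-m}$ by
$$[\xi_1,\dots,\xi_m](Z)=\frac{\det\big(\xi_1,\dots,\xi_m,\phi(z_1),\dots,\phi(z_{N-m})\big)}{\sqrt{(N-m)!}}.$$
The Cauchy–Binet formula gives its $L^2$ norm:
$$\|[\xi_1,\dots,\xi_m]\|=|\xi_1\wedge\dots\wedge\xi_m|\le|\xi_1|\cdots|\xi_m|.\tag{1}$$
In particular, $\xi\mapsto[\xi]$ is an isometry into $\mathcal H=L^2(\mathbb R^{N-1})$.

Let $S_x(X)=\prod_{i<j}\operatorname{sgn}(x_j-x_i)$ with $x_1=x$. Girardeau's mapping reads
$$u(x):=\sqrt N\,\psi(x,\cdot)=S_x[\phi(x)]\in\mathcal H.$$
Hence $\gamma(x,y)=\langle u(x),u(y)\rangle$ and $n(k)=\|\hat u(k)\|^2$, where $\hat u(k)=\int e^{-ikx}u(x)\,dx$.

Fix a generic $X$. The factor $S_x$ changes sign only at the points $x=x_j$, where the determinant vanishes. Differentiating twice in $x$ gives the exact identity
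$$u''=S_x[\phi''(dx)]+\sum_{j=2}^Nw_j\,\delta(x-x_j),\qquad w_j(X)=2\big|[\phi'(x_j)](X)\big|.\tag{2}$$
The second term is the cusp of [3,4]. By (1), its local strength is
$$\mathcal C(x):=\sum_j\int w_j^2\,\delta(x-x_j)\,dX=4|\phi(x)\wedge\phi'(x)|^2,$$
and $C=\int\mathcal C\,dx$ is Tan's contact. The potential drops out of $(\phi\wedge\phi')'=-\phi\wedge E\phi$, so $\phi\wedge\phi'$ is Lipschitz however rough $V$ is.

The first term of (2) defines
$$A(k)=\int e^{-ikx}S_x[\phi''(dx)],\qquad G(k)=\|A(k)\|^2.$$
The part $E\phi\,dx$ of $\phi''$ contributes $o(1)$ to $A(k)$, by the Riemann–Lebesgue lemma. So, if there is no sharp wall,
$$A(k)=\int e^{-ikx}u(x)V(dx)+o(1),\qquad G(k)=\iint e^{ik(x-y)}\gamma(x,y)V(dx)V(dy)+o(1).\tag{3}$$

We show below that $k^4n(k)=C+G(k)+O(1/|k|)$. As a check, take the flat box $(0,1)$, where $\phi_i=\sqrt2\sin(i\pi x)$. Then
$$A(k)=S_0[\phi'(0)]-e^{-ik}S_1[\phi'(1)]+o(1),\qquad S_0=(-1)^{N-1}S_1.$$
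With $\Sigma=\sum_{i\le N}i^2$, this gives
$$C=4\pi^2(N-1)\Sigma,\qquad G(k)=4\pi^2\Sigma+2\pi^2N(N+1)\cos k+o(1).$$
This agrees with [8], whose $n(k)$ carries an extra factor $1/2\pi$.

## III. Asymptotic tail

### A. Plane waves

We denote an average over a momentum window of width $k_F$ around $q$ by
$$\langle F\rangle_q=\frac1\pi\int\frac{k_F\,F(k)\,dk}{(k-q)^2+k_F^2}.$$

**Theorem 1.** For every confining $V$,
$$k^4n(k)=C+G(k)+R(k),\qquad R(k)=O(1/|k|).$$
Moreover, there is an absolute constant $c$ such that, for all $V$, $N$ and $q\ne0$,
$$\langle k^4n\rangle_q\le c\,Nk_F^3,\qquad|\langle R\rangle_q|\le c\,Nk_F^3\,\frac{k_F}{|q|}.\tag{4}$$

The proof is in Section IV.B. Since $G$ is bounded and nonnegative, the tail is always of order exactly $k^{-4}$. Summing the first bound in (4) over windows shows that the fraction of particles with $|k|>K$ is at most an absolute constant times $(k_F/K)^3$.

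If $V$ is a function and there is no sharp wall, Plancherel's theorem gives
$$\int G\,\frac{dk}{2\pi}=\int|\phi''|^2dx\le2\int V^2\rho\,dx+2Nk_F^4.$$
Therefore
$$\frac1K\int_K^{2K}\langle k^4n\rangle_q\,dq=C+O\!\left(\frac{Nk_F^4+\int V^2\rho\,dx}{K}\right),$$
with an absolute implied constant. This is Tan's law with an error controlled for all $N$ at once.

A finite measure is called *Rajchman* if its Fourier transform vanishes at infinity [13]. We say that $V$ is *locally Rajchman* if $\chi V$ is Rajchman for every continuous $\chi$ with compact support in $\Omega$.

**Theorem 2.** The limit $k^4n(k)\to C$ holds if and only if $V$ is locally Rajchman and no wall is sharp. In all cases,
$$\lim_{K\to\infty}\frac1{2K}\int_{-K}^Kk^4n(k)\,dk=C+\sum_{x\in\Omega}V(\{x\})^2\rho(x)+\sum_{\rm walls}|\phi'|^2,\tag{5}$$
where $\phi'$ at a wall is the limit from inside.

*Proof.* Averaging $e^{ik(x-y)}$ over $|k|<K$ gives a bounded kernel that tends to the indicator of $x=y$. So the mean of $G$ tends to $\sum_x|\phi''(\{x\})|^2$, as in Wiener's lemma. Together with Theorem 1, this proves (5).

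We use the following standard fact. If $\mu$ is Rajchman and $f\in L^1(|\mu|)$ is scalar or $\mathcal H$-valued, then the Fourier transform of $f\mu$ also vanishes at infinity. It follows by approximating $f$ in $L^1(|\mu|)$ by trigonometric polynomials.

Suppose that $V$ is locally Rajchman and no wall is sharp. The finite measure $rV$ is a limit in total variation of measures $\chi rV$, so it is Rajchman. Taking $f=u/r$ in (3) gives $G\to0$.

Conversely, suppose that $G\to0$. By (5) and Lemma 1(ii), no wall is sharp, so (3) applies. Choose a strictly positive $\Phi\in\mathcal H$ and put $f(x)=\langle\Phi,u(x)\rangle$. This function is continuous and positive on $\Omega$, and $fV$ is Rajchman by (3). Hence $\chi V=(\chi/f)fV$ is Rajchman. ∎

Every locally integrable function is locally Rajchman. For such potentials, only sharp walls can spoil Tan's law, and no smoothness is needed.

In contrast, add the middle-third Cantor measure to a harmonic trap. This measure has no atoms and is not Rajchman. The mean of $k^4n(k)$ is then $C$, but $k^4n(k)$ has no limit.

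### B. Natural orbitals

The exceptions above disappear when the basis is adapted to the state.

**Theorem 3.** For every confining $V$, every $N\ge2$, every $j\ge1$ and every real $p>0$,
$$\lambda_j\le\Big(\frac{31N}{j}\Big)^4,\qquad\sum_{j>p}\lambda_j\le N\Big(\frac{45N}{p}\Big)^3.\tag{6}$$
Furthermore,
$$\lim_{j\to\infty}j^4\lambda_j=\Big(\frac1\pi\int_\Omega\mathcal C^{1/4}dx\Big)^4\le\frac4{\pi^2}N^2(N-1)^2.\tag{7}$$

The powers of $N$ and $j$ in (6) are optimal. In the flat box, $N^{-4}\mathcal C(x)$ is bounded and tends to $4\pi^2/3$ for $0<x<1$. So the limit in (7) is asymptotic to $4N^4/3\pi^2$.

The inequality in (7) is attained for $N=2$ by $V=\frac{15}4\tanh^2x$. In that case $\phi=\sqrt{(2/\pi)\operatorname{sech}x}\,(\operatorname{sech}x,\tanh x)$ and $\int\mathcal C^{1/4}dx=\sqrt{4\pi}$.

By (6), in any trap, $45N\eta^{-1/3}$ orbitals hold all but a fraction $\eta$ of the particles.

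To prove the theorem, consider the curve $e(x)=\phi(x)/r(x)$ on the unit sphere of $\mathbb R^N$. Let $d(x,y)$ be the angle between $e(x)$ and $e(y)$. For $x<y<z$, let the turning angle $\vartheta(x,y,z)$ be the angle between the projections of $-e(x)$ and $e(z)$ onto $e(y)^\perp$. Then
$$|\phi(x)\wedge\phi(y)|=r(x)r(y)\sin d(x,y),\tag{8}$$
$$\operatorname{dist}\big(e(z),\operatorname{span}\{e(x),e(y)\}\big)=\sin d(y,z)\,\sin\vartheta(x,y,z).\tag{9}$$
The length and total turning of this curve are bounded in terms of $N$ alone.

**Lemma 2.** For all $t_1<\dots<t_L$ in $\Omega$,
$$\sum_ld(t_l,t_{l+1})\le\pi(N-1),\qquad\sum_l\vartheta(t_{l-1},t_l,t_{l+1})\le2\pi(N-2).$$

The lemma is proved in Section IV.C. Since $\mathcal C=4\rho^2|e'|^2$, it gives
$$\int\mathcal C^{1/4}dx\le\Big(2\int\rho\,dx\int|e'|\,dx\Big)^{1/2}\le\sqrt{2\pi N(N-1)},$$
which is the inequality in (7). The equality in (7) is proved in Section IV.D.

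*Proof of (6).* For an interval $J\subset\Omega$, define $T_J:L^2(J)\to\mathcal H$ by $T_Jf=\int_Jfu\,dx$, and put $m_J=\int_J\rho\,dx$. Write $\sigma_j$ for singular values, so that $\lambda_j=\sigma_j(T_\Omega)^2$. We prove the local bound
$$\sum_{j>p}\sigma_j(T_J)^2\le m_J\,(45N/p)^3.\tag{10}$$
The sum over all $j$ equals $m_J$, so we may assume $p\ge45N$. Put $\varepsilon=10N/p\le2/9$.

*Step 1: a partition.* For an open interval $I$, let
$$F(I)=\frac{m_I}{\varepsilon}+\frac1{\pi\varepsilon}\sup\sum d+\frac1{\sqrt\varepsilon}\sup\sum\vartheta,$$
where the suprema run over the sums of Lemma 2 with points in $I$. The function $F$ is superadditive on disjoint intervals. Since $2\pi\sqrt\varepsilon<3$, Lemma 2 gives $F(\Omega)\le5N/\varepsilon-1$.

The level sets of the nondecreasing function $t\mapsto\lfloor F((\inf J,t))\rfloor$ therefore divide $J$ into at most $5N/\varepsilon$ intervals. By superadditivity, in the interior $I$ of each one we have
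$$m_I\le\varepsilon,\qquad d\le\pi\varepsilon,\qquad\vartheta\le\sqrt\varepsilon.$$

*Step 2: two vectors per interval.* Choose $a<b$ in $I$, and let $P$ be the orthogonal projection onto $\operatorname{span}\{\phi(a),\phi(b)\}$. For $x\in I$ with $x>b$, put $\tilde u(x)=S_b[P\phi(x)]$. Put $\tilde u=0$ on the rest of $I$. For $x>b$,
$$\|u(x)-\tilde u(x)\|\le\|(S_x-S_b)[\phi(x)]\|+|(1-P)\phi(x)|.$$
By (9), the last term is at most $\pi\varepsilon^{3/2}r(x)$.

The signs $S_x$ and $S_b$ differ only if some $x_j$ lies between $b$ and $x$. Summing over $j$ and using (1) and (8),
$$\|(S_x-S_b)[\phi(x)]\|^2\le4\int_b^x|\phi(x)\wedge\phi(y)|^2dy\le4\pi^2\varepsilon^3\rho(x).$$
Hence $\|u(x)-\tilde u(x)\|^2\le9\pi^2\varepsilon^3\rho(x)$ for $x>b$. The part of $I$ to the left of $b$ contributes as little as we wish to $\int\|u-\tilde u\|^2dx$ if $b$ is close to $\inf I$.

*Step 3: conclusion.* On each interval, $\tilde u$ takes values in a two-dimensional space. So $\tilde u$ is the kernel of an operator of rank at most $10N/\varepsilon=p$. The left side of (10) is the least squared Hilbert–Schmidt distance from $T_J$ to such an operator. It is therefore at most
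$$9\pi^2\varepsilon^3m_J=9000\pi^2\,m_J(N/p)^3\le m_J(45N/p)^3.$$
This proves (10). At least $j/4$ integers lie in $(3j/4,j]$, so taking $p=3j/4$ gives
$$\sigma_j(T_J)^2\le\frac{4m_J}{j}\Big(\frac{60N}j\Big)^3\le\frac{m_J}N\Big(\frac{31N}j\Big)^4.\tag{11}$$
The choice $J=\Omega$ in (10) and (11) yields (6). ∎

## IV. Technical details

### A. Proof of Lemma 1

(i) This is classical for regular potentials [14], and the following argument covers measures.

The Slater determinant $D$ of $\phi_1,\dots,\phi_m$ minimizes the energy among antisymmetric functions. So does the antisymmetric extension of $|D|$ from the sector $x_1<\dots<x_m$. Hence $|D|$ solves the Schrödinger equation weakly in that sector.

For $m=1$, a nonnegative solution that vanishes at a point has zero derivative there, and so vanishes identically. Thus we may take $\phi_1>0$. For $m>1$, put $f_0=\prod_j\phi_1(x_j)$. Then $v=|D|/f_0$ satisfies
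$$-\operatorname{div}(f_0^2\nabla v)=\sum_{i\le m}(E_i-E_1)\,f_0^2v\ge0.$$
The strong maximum principle [15] gives $v>0$. So $D$ has a fixed sign in the sector.

(ii) Eigenfunctions below the essential spectrum decay exponentially [16], so $\phi\in L^1$. By (i), $\phi_i$ has finitely many zeros in $\Omega$. Suppose it is positive near the right end. Up to the choice of one-sided derivatives,
$$\phi_i'(x)-\phi_i'(x_0)=\int_{x_0}^x\phi_i\,dV-E_i\int_{x_0}^x\phi_i\,dy.$$
Since $\phi_i$ tends to zero at that end, $\liminf\phi_i'\le0$ there. Thus $\int|\phi_i|\,dV$ converges at that end, and $\phi_i'$ has a finite limit. The left end is similar, so $\phi''$ is a finite measure.

Let $t$ be the distance to a wall. If some $\phi_i'$ has a nonzero limit there, then $|\phi_i|$ is comparable to $t$. Since $\int|\phi_i|\,dV<\infty$, the wall is sharp.

Conversely, suppose the wall is sharp and $\phi_1'$ vanishes there. Put $\mu=\sup_{0<t<\delta}\phi_1/t<\infty$. For small $\delta$ and $t<\delta$,
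$$|\phi_1'|\le\mu\int_0^\delta t\,(dV+E_1dt)\le\mu/2.$$
This forces $\mu=0$, which contradicts $\phi_1>0$.

(iii) A normalized combination $f$ of the $\phi_i$ obeys $f(x)^2\le\|f\|\,\|f'\|\le k_F=1$. Maximizing over $f$ gives $r\le1$, and hence $s\le2$.

In $\Omega$ we have
$$r''=e\cdot\phi''+r|e'|^2dx\ge rV-r\,dx,$$
which is an inequality of Hoffmann-Ostenhof type [17]. Also $|\phi''|\le rV+r\,dx$. At a wall, $r''$ and $|\phi''|$ have the same atom $|\phi'|$. Hence $|\phi''|\le r''+2r\,dx$ on all of $\mathbb R$.

Since $g''=g-2\delta_0$, convolution with $g$ gives $g*|\phi''|\le3s-2r\le3s$. Finally, $\phi=\frac12g*(\phi-\phi'')$ and $|g'|=g$. So both $r$ and $|\phi'|$ are at most $\frac12(s+3s)=2s\le4$. ∎

### B. Proof of Theorem 1

By scaling we may take $k_F=1$. The symbol $\lesssim$ denotes an inequality with an absolute constant.

The Fourier transform of (2) is
$$-k^2\hat u(k)=A(k)+B(k),\qquad B(k)=\sum_je^{-ikx_j}w_j.$$
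Write $\phi''(dx)=\xi(x)|\phi''|(dx)$ with $|\xi|=1$. By permutation symmetry,
$$\|B(k)\|^2=C+\iint e^{ik(x-y)}\Gamma(x,y)\,dx\,dy,$$
$$\langle A(k),B(k)\rangle=\iint e^{ik(x-y)}\Lambda(x,y)\,|\phi''|(dx)\,dy,$$
where
$$\Gamma(x,y)=4\int\big|[\phi'(x),\phi(x),\phi(y)]\big|\,\big|[\phi'(y),\phi(x),\phi(y)]\big|\,dZ,$$
$$\Lambda(x,y)=2\int S_x(y,Z)\,[\xi(x),\phi(y)]\,\big|[\phi'(y),\phi(y)]\big|\,dZ.$$
For $N=2$ we set $\Gamma=0$. Thus $R(k)$ is the first double integral plus twice the real part of the second.

Recall that $\phi$ is Lipschitz with $|\phi'|\le4$, and that $\phi\wedge\phi'$ is Lipschitz with derivative at most $r^2$. Taking absolute values preserves Lipschitz bounds. So $\Gamma$ is Lipschitz in $x$. The Cauchy–Schwarz inequality, (1) and $r\le1$ give
$$|\Gamma|+|\partial_x\Gamma|\lesssim r(x)r(y).$$

As a function of $y$, the sign $S_x(y,Z)$ flips at $y=x$ and at the coordinates of $Z$. At the latter points $[\xi(x),\phi(y)]$ vanishes. So $\Lambda(x,\cdot)$ is Lipschitz on each side of $x$, and there
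$$|\Lambda|+|\partial_y\Lambda|\lesssim r(y).$$
Its jump at $y=x$ is $\lesssim r(x)$.

Let $R_t(k)$ denote $R(k)$ with a factor $e^{-t|x-y|}$ inserted in both integrals, for $t=0,1$. Then $R_0=R$ and $R_1(q)=\langle R\rangle_q$. Integrate by parts once, in $x$ for $\Gamma$ and in $y$ for $\Lambda$. This gives
$$|k|\,|R_t(k)|\lesssim\iint e^{-t|x-y|}r(y)\,\big(r(x)dx+|\phi''|(dx)\big)\,dy+\int r\,d|\phi''|.\tag{12}$$
For $t=0$, the right side is finite by Lemma 1(ii). Hence $R(k)=O(1/|k|)$.

For $t=1$, Young's inequality and Lemma 1(iii) give
$$\int rs\,dx\le2N,\qquad\int s\,d|\phi''|=\int r\,(g*|\phi''|)\,dx\le6N.$$
Since $r\le2s$, the right side of (12) is $\lesssim N$. This is the second bound in (4).

For the first bound, note that $C\le4\int\rho|\phi'|^2dx\le64N$ and $\iint g(x-y)\Gamma\,dx\,dy\lesssim N$. Also
$$\langle G\rangle_q\le\int(g*|\phi''|)\,d|\phi''|\le18N.$$
The inequality $k^4n\le2\|A\|^2+2\|B\|^2$ completes the proof. ∎

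### C. Proof of Lemma 2

We average over random projections, as in [18]. The sign count needed for the turning angles is a discrete form of a theorem of Saldanha, Shapiro and Shapiro [19]. They proved that the Wronskian of two independent solutions of a disconjugate equation of order $N$ has at most $2(N-2)$ zeros. We borrow their idea of a monotone integer weight on sequences of plane vectors, and give a direct proof that needs no smoothness.

Let $M$ be a $2\times N$ matrix of independent standard Gaussians, and put $v_l=M\phi(t_l)$. A standard Gaussian linear functional takes opposite signs on two vectors with probability equal to their angle divided by $\pi$. So the first component of $v_l$ changes sign between $l$ and $l+1$ with probability $d(t_l,t_{l+1})/\pi$.

Given $v_l$, the map $\xi\mapsto\det(v_l,M\xi)$ vanishes on $e(t_l)$ and is an isotropic Gaussian functional on $e(t_l)^\perp$. So $\det(v_{l-1},v_l)$ and $\det(v_l,v_{l+1})$ have opposite signs with probability $\vartheta(t_{l-1},t_l,t_{l+1})/\pi$.

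It therefore suffices to prove that, almost surely:

- **(a)** the first components of the $v_l$ change sign at most $N-1$ times;
- **(b)** the numbers $\det(v_l,v_{l+1})$ change sign at most $2N-4$ times.

Call an $L\times N$ matrix with rows $a_l$ *positive* if every minor formed from $m$ consecutive rows and the first $m$ columns is positive. The rows $\phi(t_l)$ form such a matrix by Lemma 1(i). We prove (a) and (b) for $v_l=Ma_l$ and any positive matrix, by induction on $N$.

Divide each row by its first entry. This changes no signs or angles. The differences $a_{l+1}-a_l$, with their zero first entry deleted, then form a positive $(L-1)\times(N-1)$ matrix. Taking differences lowers the number of sign changes by at most one, and there are none when $N=1$. This proves (a).

For (b), consider a sequence of plane vectors in which neighbours are linearly independent. Its *steps* are the oriented angles between neighbours, taken in $(-\pi,\pi)$. A *run* is a maximal block of steps of one sign, and its *sweep* $\Theta$ is the sum of their absolute values. The *weight* of the sequence is
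$$\sum_{\rm runs}\omega(\Theta),\qquad\omega(\Theta)=1+2\lfloor\Theta/\pi\rfloor.$$
The function $\omega$ is nondecreasing and satisfies
$$\omega(\Theta+\Theta')\le\omega(\Theta)+\omega(\Theta')+1\le\omega(\Theta+\Theta'+\pi).\tag{13}$$
Adding one step at either end of a run raises its weight by at most 2. So prefixing a vector to a sequence raises the weight by at most 2.

*Claim.* Let $a,b$ be neighbours, in this order. Replacing $b$ by $a+b$ does not raise the weight, provided neighbours remain independent.

By reflection, assume that the step $\delta_1$ from $a$ to $b$ is positive. The replacement lowers it by some $\eta\in(0,\delta_1)$. If $b$ is the last vector, the claim is clear. Otherwise the next step $\delta_2$ becomes $\delta_2+\eta$ modulo $2\pi$. There are three cases.

1. **$\delta_2>0$ and $\delta_2+\eta<\pi$.** No sweep changes.

2. **$\delta_2<0$.** The two runs that meet at $b$ get shorter, and the negative one may disappear. If it disappears between two positive runs, these merge into a run whose sweep is less than the sum of their sweeps. The lost run had weight 1, so the first inequality in (13) applies.

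3. **$\delta_2>0$ and $\delta_2+\eta>\pi$.** The old run had sweep $\Theta+(\delta_2+\eta)+\Theta'$, with $\Theta>0$ and $\Theta'\ge0$. Its middle part becomes a single negative step. If $\Theta'>0$, the three new runs have total weight $\omega(\Theta)+1+\omega(\Theta')$, and the second inequality in (13) applies. If $\Theta'=0$, the positive run loses at least 2, while the new negative step adds at most 2.

This proves the claim.

We now show that $(v_1,\dots,v_L)$ has weight at most $2N-3$. If $L=2$, the weight is 1. If $N=2$, the rows are $(1,y_l)$ with $y_l$ increasing. There is then one run, of sweep less than $\pi$, so the weight is again 1.

Otherwise, by induction, $(v_2-v_1,\dots,v_L-v_{L-1})$ has weight at most $2N-5$. Prefixing $v_1$ gives weight at most $2N-3$. Now add each vector to its successor, working from left to right. This produces $(v_1,\dots,v_L)$ and, by the claim, does not raise the weight. At every stage, neighbours are images under $M$ of independent vectors, so they are almost surely independent.

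Each run has weight at least 1. So there are at most $2N-3$ runs, which proves (b). ∎

### D. The limit in Theorem 3

We use two standard results.

- Ky Fan's inequalities [20] are
$$\sigma_{i+j-1}(T_1+T_2)\le\sigma_i(T_1)+\sigma_j(T_2),\qquad\sigma_{i+j-1}(T_1T_2)\le\sigma_i(T_1)\sigma_j(T_2).$$
In particular, a perturbation with singular values $o(j^{-\alpha})$ does not change $\lim j^\alpha\sigma_j$.

- Let $Q$ be the inverse of $-d^2/dx^2$ on a compact interval $J$, with Dirichlet conditions. For a continuous weight $\mathcal C\ge0$, Weyl's law for the fourth-order problem [21] states that
$$j^4\sigma_j(Q\,\mathcal C\,Q)\to\Big(\frac1\pi\int_J\mathcal C^{1/4}dx\Big)^4.\tag{14}$$

Take $J=[a,b]\subset\Omega$, $f\in L^2(J)$ and $\chi=Qf$. Integrating by parts twice and using (2),
$$T_Jf=-W\chi-U\chi+\chi'(a)u(a)-\chi'(b)u(b),$$
where
$$W\chi=\sum_j\chi(x_j)w_j,\qquad U\chi=\int_J\chi(x)\,S_x[\phi''(dx)],$$
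and $\chi$ is extended by zero. The boundary terms have rank at most 2.

The operator $U$ factors as $H_0^1(J)\to L^2(J,|\phi''|)\to\mathcal H$. The first map is Hilbert–Schmidt because point evaluations on $H_0^1(J)$ are uniformly bounded and $|\phi''|$ is finite. The second is Hilbert–Schmidt because its $\mathcal H$-valued kernel has norm 1. So $U$ is trace class, and $\sigma_j(U)=o(1/j)$. Since $Q:L^2(J)\to H_0^1(J)$ has singular values $O(1/j)$, we get $\sigma_j(UQ)=o(j^{-2})$.

On $L^2(J)$ we have $W^*W=\mathcal C+\Gamma$, where $\Gamma$ is the integral operator with the bounded kernel of Section IV.B. It is compact, and $\sigma_j(Q)=O(j^{-2})$, so $\sigma_j(Q\Gamma Q)=o(j^{-4})$. Hence $j^4\sigma_j(WQ)^2$, and therefore $j^4\sigma_j(T_J)^2$, has the limit (14).

It remains to remove the cutoff. Let $J_\pm$ be the two components of $\Omega\setminus J$, and fix $0<t<1/2$. Restriction to $J$ and Ky Fan's inequality give, for large $j$,
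$$\sigma_j(T_J)\le\sigma_j(T_\Omega)\le\sigma_{\lfloor(1-2t)j\rfloor}(T_J)+\sigma_{\lfloor tj\rfloor}(T_{J_-})+\sigma_{\lfloor tj\rfloor}(T_{J_+}).$$
Multiply by $j^2$ and let $j\to\infty$. By (11), the last two terms contribute at most a constant times $N^{3/2}t^{-2}\big(m_{J_-}^{1/2}+m_{J_+}^{1/2}\big)$. This vanishes as $J$ increases to $\Omega$. Letting $t\to0$ afterwards proves the equality in (7). ∎

## V. Concluding remarks

For potentials bounded below, the ground-state momentum tail is the sum of Tan's contact and a nonnegative term produced by the singularities of the potential. That term vanishes at large momentum exactly for locally Rajchman potentials without sharp walls. After averaging over a window of width $k_F$, the remainder is controlled by $k_F/k$, uniformly in the particle number and the trap.

The natural occupation numbers obey a stronger law. Their asymptotics depends only on the local contact, and the bound $\lambda_j\le(31N/j)^4$ contains no length or energy scale of the potential.

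We have not optimized the constants 31 and 45, and we do not know the best constant in the inequality (7) for $N>2$. The proof of (6) uses the determinantal form of the ground state. Whether a similar bound holds at finite repulsion remains open.

## References

[1] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[2] A. Lenard, J. Math. Phys. **5**, 930 (1964).

[3] A. Minguzzi, P. Vignolo and M. P. Tosi, Phys. Lett. A **294**, 222 (2002).

[4] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[5] G. A. Moreno, arXiv:0907.3659 (2009).

[6] S. Tan, Ann. Phys. **323**, 2952 (2008); M. Barth and W. Zwerger, Ann. Phys. **326**, 2544 (2011).

[7] P. Vignolo and A. Minguzzi, Phys. Rev. Lett. **110**, 020403 (2013).

[8] G. Aupetit-Diallo, S. Musolino, M. Albert and P. Vignolo, arXiv:2302.02828 (2023).

[9] I. Bouchoule and J. Dubail, Phys. Rev. Lett. **126**, 160603 (2021).

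[10] M. Rigol and A. Muramatsu, Phys. Rev. A **70**, 031603(R) (2004).

[11] K. J. H. Giesbertz and R. van Leeuwen, J. Chem. Phys. **139**, 104109 (2013).

[12] A. V. Sobolev, Duke Math. J. **171**, 3481 (2022); S. Fournais and A. V. Sobolev, arXiv:2608.09570 (2026).

[13] R. Lyons, *Seventy years of Rajchman measures*, J. Fourier Anal. Appl., Kahane Special Issue, 363 (1995).

[14] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002).

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Theorem 8.19.

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[17] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[18] J. Milnor, Ann. Math. **52**, 248 (1950); A. Edelman and E. Kostlan, Bull. Amer. Math. Soc. **32**, 1 (1995).

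[19] N. Saldanha, B. Shapiro and M. Shapiro, *Grassmann convexity and multiplicative Sturm theory, revisited*, arXiv:1902.09741.

[20] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, 1969), Chapter II.

[21] M. Sh. Birman and M. Z. Solomyak, *Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory*, Amer. Math. Soc. Transl. Ser. 2, vol. 114 (1980).
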